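\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\III}{I}
\DeclareMathOperator{\Rl}{Re}
\DeclareMathOperator{\Img}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Generalized Integration Operators on Hardy Spaces without Square Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chalmoukis's theorem that a generalized integration operator is bounded on $H^p$, $0<p<\infty$, exactly when its symbol is in $BMOA$, and compact exactly when its symbol is in $VMOA$. The proof rests on Green's formula and classical facts about $H^2$. It uses neither the square function description of $H^p$ nor the Aleman--Cima theorem on first order operators. The same estimates also settle boundedness between different Hardy spaces.
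\end{abstract}

\maketitle

\section{Introduction}

For $0<p<\infty$, the Hardy space $H^p$ consists of the analytic functions $f$ in the unit disc $\DD$ for which
\[
\|f\|_p^p=\sup_{0<r<1}\int_\TT|f(r\zeta)|^p\,dm(\zeta)<\infty ,
\]
where $m$ is normalized length on the unit circle $\TT$. Write $\III f(z)=\int_0^zf(t)\,dt$. The operator $f\mapsto\III(fg')$ is bounded on $H^p$ precisely when $g\in BMOA$. This is due to Pommerenke \cite{Pom} for $p=2$, to Aleman and Siskakis \cite{AS} for $p\ge1$, and to Aleman and Cima \cite{AC} in general. Chalmoukis \cite{Ch} introduced the higher order operators
\[
T_{g,a}f=\III^n\Big(\sum_{k=0}^{n-1}a_kf^{(k)}g^{(n-k)}\Big),
\]
where $n\geq1$, $g$ is analytic in $\DD$, $a=(a_1,\dots,a_{n-1})\in\CC^{n-1}$ and $a_0=1$. Our purpose is to give a simpler proof of his main theorem.

\begin{theorem}\label{main}
Let $0<p<\infty$. The operator $T_{g,a}:H^p\to H^p$ is bounded if and only if $g\in BMOA$, and it is compact if and only if $g\in VMOA$.
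\end{theorem}

With little extra work the method gives the two off-diagonal results as well.

\begin{theorem}\label{up}
Let $0<p<q<\infty$, $\alpha=\frac1p-\frac1q$ and $k=\max\{j:a_j\ne0\}$. The operator $T_{g,a}:H^p\to H^q$ is bounded if and only if
\begin{equation}\label{lip}
\sup_{z\in\DD}\,(1-|z|)^{n-k-\alpha}|g^{(n-k)}(z)|<\infty .
\end{equation}
For $\alpha>n-k$ this forces $T_{g,a}=0$.
\end{theorem}

\begin{theorem}\label{down}
Let $0<q<p<\infty$ and $\frac1s=\frac1q-\frac1p$. The operator $T_{g,a}:H^p\to H^q$ is bounded if and only if $g\in H^s$.
\end{theorem}

Theorem \ref{up} is stated in \cite{Ch} in terms of Lipschitz classes. If $l$ is an integer with $l<\alpha\le l+1\le n-k$, then \eqref{lip} says that $g^{(l)}\in\Lambda_{\alpha-l}$ (see \cite[Chapter 5]{Du}), provided that $\Lambda_1$ is read as the Zygmund class when $\alpha=l+1<n-k$. In Theorem \ref{down}, sufficiency and the case $n=2$, $a=0$ of necessity are in \cite{Ch}, and the rest was conjectured there. A solution was announced by Luecking and Parks \cite{LP}, and Chalmoukis and Nikolaidis \cite{CN} proved the conjecture with tent spaces and Kahane's inequality; see also \cite{YL}.

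The proof of Theorem \ref{main} in \cite{Ch} is a reduction to the case $n=1$, which is quoted for both directions of both assertions. The reduction needs the area function and $G$-function descriptions of $H^p$ for all $p>0$, together with a higher order version of the latter. Pau's simplified proof of the case $n=1$ \cite{Pau} also uses the area theorem. We need none of these results, and we treat all $p$ and $n$ together. There are two main steps.

\begin{itemize}
\item Every $f\in H^p$ is dominated by $h^{2/p}$ for some $h\in H^2$ which has positive real part and whose modulus almost increases along radii. Green's formula, applied to $(|F|^2+\tau|h|^{4/p})^{p/2}$, then turns $H^p$ estimates for $F$ into weighted $L^2$ estimates for $F^{(n)}$. This gives sufficiency.
\item The functions $h^{2/p+ij}$, $j=0,\dots,n-1$, where $i=\sqrt{-1}$, have comparable moduli throughout the disc. Testing $T_{g,a}$ on them isolates the term $fg^{(n)}$ at all points at once. This gives necessity, with no intermediate passage through the Bloch space.
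\end{itemize}

Several ingredients are borrowed. The majorant comes from Rubio de Francia's iteration \cite{RdF}. Analytic majorants of this kind are familiar from the interpolation theory of Hardy spaces \cite{Kis}, and the iteration is combined with square functions in \cite{ADR}. The Laplacian computation is a perturbation of the Hardy--Stein identity. Powers of Herglotz integrals occur in \cite{Ch}, as does the idea of varying the exponent of a test function. There the exponents are real and the resulting estimate is used at a single point. Dilating and then absorbing a term into the left side is a device used in \cite{Pau}. The proof of Theorem \ref{up} uses Hedberg's splitting of a fractional integral \cite{Hed}.

Section \ref{prel} sets up the weighted estimates and Section \ref{proofs} proves the theorems. A reader interested only in Theorem \ref{main} may skip the proofs of Theorems \ref{up} and \ref{down}.

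\subsection*{Notation}
We write $A\lesssim B$ for $A\le CB$, where $C$ depends only on $a$, the exponents and the orders of the derivatives involved, and $A\eqsim B$ for a two-sided estimate. The constants $C_\eps$ may also depend on $\eps$. We put $\delta(z)=1-|z|$, $D_z=\{w:|w-z|<\delta(z)/2\}$ and $f_w(z)=f(wz)$. A function \emph{vanishes to order $n$} if its first $n$ Taylor coefficients at $0$ are zero. Powers of functions with positive real part are principal powers.

\section{Preliminary Results}\label{prel}

For analytic $f,\psi$ and $k\ge1$ set
\[
E_k(f;\psi)=\int_\DD|f^{(k)}\psi|^2\,\delta^{2k-1}\,dA .
\]
The circular means of $|f^{(k)}\psi|^2$ increase with the radius. Hence $E_k$ changes only by a bounded factor if $dA=r\,dr\,d\theta$ is replaced by $dr\,d\theta$ or, when $k=1$, if $\delta(z)$ is replaced by $\log(1/|z|)$. By Parseval's identity, $E_1(f;1)\lesssim\|f\|_2^2$.

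We use the following textbook facts; see \cite[Chapters I, II and VI]{Gar}. If $f\in H^p$, then $|f|^{p/2}$ is at most the Poisson integral of its boundary values. The radial maximal operator maps $H^2$ boundedly into $L^2(\TT)$. For an arc $J\subset\TT$ let $S(J)=\{r\zeta:\zeta\in J,\ 1-m(J)\le r<1\}$, and put
\[
\mu_g(J)=\frac1{m(J)}\int_{S(J)}|g'|^2\delta\,dA,\qquad \|g\|_*^2=\sup_J\mu_g(J).
\]
Then $g\in BMOA$ if and only if $\|g\|_*<\infty$. Moreover, $g\in VMOA$ if and only if $\mu_g(J)\to0$ as $m(J)\to0$, and this holds if and only if $g$ is a $\|\cdot\|_*$-limit of polynomials. Carleson's embedding theorem for $H^2$ reads
\begin{equation}\label{carleson}
E_1(g;h)\lesssim\|g\|_*^2\|h\|_2^2 .
\end{equation}
Since $g_r$ is an average of rotations of $g$, we have $\|g_r\|_*\le\|g\|_*$ for $0<r<1$.

Cauchy's estimate and the mean value property give
\begin{equation}\label{cauchy}
\delta(z)^{2k}|f^{(k)}(z)|^2\lesssim\int_{D_z}|f'|^2\,dA,\qquad k\ge1 .
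\end{equation}
In particular $\delta^k|g^{(k)}|\lesssim\|g\|_*$, because $D_z$ lies in a box $S(J)$ with $m(J)\lesssim\delta(z)$. Finally, if $\Rl h>0$, Schwarz's lemma gives $|h'(z)/h(z)|\le2/(1-|z|^2)$. Integrating, we get
\begin{equation}\label{harnack}
|h(w)|\eqsim|h(z)|\quad(w\in D_z),\qquad
|h(\rho\zeta)|\le2\,\frac{1-r}{1-\rho}\,|h(r\zeta)|\quad(0\le r\le\rho<1,\ \zeta\in\TT).
\end{equation}

We begin by constructing the majorant.

\begin{lem}\label{majorant}
There is an absolute constant $B$ with the following property. If $f_j\in H^{p_j}$, $1\le j\le N$, are not all zero, then there is $h\in H^2$ such that
\begin{equation}\label{adm}
\Rl h>0,\qquad |h(tz)|\le B|h(z)|\quad(0\le t\le1,\ z\in\DD),
\end{equation}
and such that $|f_j|^{p_j}\le|h|^2$ in $\DD$ for all $j$ and $\|h\|_2^2\le C_N\sum_j\|f_j\|_{p_j}^{p_j}$.
\end{lem}

\begin{proof}
For real $v\in L^2(\TT)$ let
\[
\cH v(z)=\int_\TT\frac{\zeta+z}{\zeta-z}\,v(\zeta)\,dm(\zeta),\qquad Mv(\zeta)=\sup_{0\le t<1}|\cH v(t\zeta)| .
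\]
We have $\|\cH v\|_2\le2\|v\|_{L^2}$, so we can fix $B\geq 1$ with $\|Mv\|_{L^2}\le\frac B2\|v\|_{L^2}$ for all $v$. Take
\[
v=\sum_j|f_j|^{p_j/2},\qquad w=\sum_{k\ge0}B^{-k}M^kv,\qquad h=\cH w .
\]
Then $\|w\|_{L^2}\le2\|v\|_{L^2}$, which gives the norm bound. Since $\Rl h$ is the Poisson integral of $w\ge v$, it is positive and dominates each $|f_j|^{p_j/2}$. By sublinearity $Mw\le Bw$, that is, $|h_t|\le Bw$ a.e.\ on $\TT$ for $t<1$. Taking Poisson integrals gives $|h(tz)|\le B\Rl h(z)$.
\end{proof}

We call this $h$ a \emph{majorant} of the functions $f_j\in H^{p_j}$. Next we compare derivatives of different orders.

\begin{lem}\label{order}
Let $f$ and $\psi$ be analytic in $\DD$.
\begin{enumerate}
\item[(a)] If $|\psi(w)|\eqsim|\psi(z)|$ whenever $w\in D_z$, then $E_k(f;\psi)\lesssim E_1(f;\psi)$ for $k\ge1$.
\item[(b)] Let $\psi=h^\beta$, where either $0\le\beta<1$ and $\Rl h>0$, or $\beta<0$ and $h$ satisfies \eqref{adm}. If $f$ vanishes to order $n$, then $E_1(f;\psi)\lesssim E_n(f;\psi)$.
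\end{enumerate}
\end{lem}

\begin{proof}
(a) Multiply \eqref{cauchy} by $|\psi(z)|^2/\delta(z)$, integrate, and use Fubini's theorem. For fixed $w$, the points $z$ with $w\in D_z$ satisfy $\delta(z)\eqsim\delta(w)$ and fill an area $\lesssim\delta(w)^2$.

(b) This is Hardy's inequality on each radius. Put $c=\max(\beta,0)<1$. By \eqref{harnack} or \eqref{adm}, we have $|\psi(\rho\zeta)|\lesssim(\frac{1-r}{1-\rho})^c|\psi(r\zeta)|$ for $r\le\rho$. For $1\le k<n$ we have $f^{(k)}(0)=0$, so the Cauchy--Schwarz inequality gives
\[
|f^{(k)}(\rho\zeta)|^2\lesssim(1-\rho)^{c-1}\int_0^\rho|f^{(k+1)}(r\zeta)|^2(1-r)^{2-c}\,dr .
\]
Therefore
\[
|f^{(k)}(\rho\zeta)\psi(\rho\zeta)|^2(1-\rho)^{2k-1}\lesssim(1-\rho)^{2k-2-c}\int_0^\rho|f^{(k+1)}(r\zeta)\psi(r\zeta)|^2(1-r)^{2+c}\,dr .
\]
Since $2k-2-c>-1$, integration in $\rho$ and $\zeta$ yields $E_k(f;\psi)\lesssim E_{k+1}(f;\psi)$.
\end{proof}

The following proposition takes the place of the square function theorems.

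\begin{prop}\label{green}
Let $0<p<\infty$, let $h\in H^2$ satisfy \eqref{adm}, and let $F$ be analytic with $|F|^p\le|h|^2$.
\begin{enumerate}
\item[(a)] For $k\ge1$ we have $\delta^k|F^{(k)}|\lesssim|h|^{2/p}$ and $E_k(F;h^{1-2/p})\lesssim\|h\|_2^2$.
\item[(b)] If $F$ vanishes to order $n$, then for every $\eps>0$
\[
\|F\|_p^p\le\eps\|h\|_2^2+C_\eps E_n(F;h^{1-2/p}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(a) The pointwise bound follows from Cauchy's estimate on $D_z$ and \eqref{harnack}. The function $G=Fh^{1-2/p}$ satisfies $|G|\le|h|$, and the product rule gives $|F'h^{1-2/p}|\lesssim|G'|+|h'|$. Hence $E_1(F;h^{1-2/p})\lesssim\|G\|_2^2+\|h\|_2^2\le2\|h\|_2^2$. Now apply Lemma \ref{order}(a).

(b) Let $0<\tau<1$, $\sigma=\tau^{\min(1,p/2)}$, $\phi=h^{2/p}$ and $X=|F|^2+\tau|\phi|^2$. Then
\[
\Delta X=4(|F'|^2+\tau|\phi'|^2),\qquad|\nabla X|^2=4|F'\overline F+\tau\phi'\overline\phi|^2\le X\Delta X .
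\]
From $\tau|\phi|^2\le X\le2|\phi|^2$ we get $X^{p/2-1}\lesssim(\sigma/\tau)|\phi|^{p-2}$. Thus
\[
\Delta(X^{p/2})\lesssim X^{p/2-1}\Delta X\lesssim\frac\sigma\tau\,|F'h^{1-2/p}|^2+\sigma|h'|^2 .
\]
Also $|F|^p\le X^{p/2}$ and $X(0)^{p/2}=\tau^{p/2}|h(0)|^2\le\sigma\|h\|_2^2$. Green's formula states that
\[
\int_\TT X(r\zeta)^{p/2}\,dm(\zeta)=X(0)^{p/2}+\frac1{2\pi}\int_{|z|<r}\Delta(X^{p/2})\log\frac r{|z|}\,dA .
\]
Letting $r\to1$, we obtain $\|F\|_p^p\lesssim\sigma\|h\|_2^2+(\sigma/\tau)E_1(F;h^{1-2/p})$. Take $\tau$ small and apply Lemma \ref{order}(b) with $\beta=1-2/p$.
\end{proof}

\section{Proofs of the Main Theorems}\label{proofs}

From now on $a$ is fixed and we abbreviate $T_{g,a}$ to $T_g$. This operator is linear in $g$, the function $T_gf$ vanishes to order $n$, and
\begin{equation}\label{dilate}
(T_gf)_w=T_{g_w}f_w,\qquad|w|\le1 .
\end{equation}

\subsection{Boundedness}

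\subsection*{Proof of Theorem \ref{main}}
For sufficiency we show that
\begin{equation}\label{upper}
\|T_gf\|_p\lesssim\|g\|_*\|f\|_p .
\end{equation}
By \eqref{dilate} we may assume that $f\neq0$ and $g$ are analytic across $\TT$, so that $F=T_gf\in H^p$. Let $h$ be a majorant of $f,F\in H^p$. Since $|f|\le|h|^{2/p}$ and $\delta^{n-k}|g^{(n-k)}|\lesssim\|g\|_*$,
\[
\delta^n|F^{(n)}|\lesssim|h|^{2/p}\delta^n|g^{(n)}|+\|g\|_*\sum_{k=1}^{n-1}\delta^k|f^{(k)}| .
\]
Lemma \ref{order}(a), \eqref{carleson} and Proposition \ref{green}(a) therefore give
\[
E_n(F;h^{1-2/p})\lesssim E_n(g;h)+\|g\|_*^2\sum_{k=1}^{n-1}E_k(f;h^{1-2/p})\lesssim\|g\|_*^2\|h\|_2^2 .
\]
By Proposition \ref{green}(b),
\[
\|F\|_p^p\lesssim(\eps+C_\eps\|g\|_*^2)(\|f\|_p^p+\|F\|_p^p).
\]
Fixing $\eps$ small, we see that $\|F\|_p\le\|f\|_p$ whenever $\|g\|_*$ is below a certain positive constant. Homogeneity in $g$ gives \eqref{upper}.

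Necessity rests on the next lemma. Only the case $p=q$, $\beta=0$ is needed for Theorem \ref{main}.

\begin{lem}\label{test}
Let $0<q\le p<\infty$ and $\beta=\frac2q-\frac2p$. Suppose that $\Rl h>0$ and $\|h\|_2\lesssim1$. Put $f_j=h^{2/p+ij}$ for $0\le j<n$, and assume that $K=\max_j\|T_gf_j\|_q$ is finite. Then $|f_j|\eqsim|h|^{2/p}$, and there is $u$ with $\Rl u>0$ and $\|u\|_2\lesssim1$ such that for every $\eps>0$
\[
E_n(g;h^{1-\beta})\le\eps E_n(g;uh^{-\beta})+C_\eps K^2 .
\]
\end{lem}

\begin{proof}
The first claim holds because $|h^{ij}|=e^{-j\arg h}$ and $|\arg h|<\pi/2$. At a fixed point of $\DD$, the quantity $h^{-\gamma}(h^\gamma)^{(k)}$ is a polynomial in $\gamma\in\CC$ of degree at most $k$. So $h^{-\gamma}(T_gh^\gamma)^{(n)}$ is a polynomial in $\gamma$ of degree less than $n$, and its value at $\gamma=0$ is $g^{(n)}$. Lagrange interpolation at the $n$ nodes $2/p+ij$ gives
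\[
g^{(n)}=\sum_{j=0}^{n-1}c_j\,\frac{(T_gf_j)^{(n)}}{f_j},
\]
where the $c_j$ depend only on $n$ and $p$. If $K=0$, then $g^{(n)}=0$ and there is nothing to prove. Otherwise let $u$ be a majorant of $h\in H^2$ and the functions $T_gf_j/K\in H^q$. Then $\|u\|_2\lesssim1$, and by Proposition \ref{green}(a)
\[
E_n(g;h^{2/p}u^{1-2/q})\lesssim\sum_jE_n(T_gf_j;u^{1-2/q})\lesssim K^2 .
\]
For $0\le t\le1$ we have $t^2\le\eps+C_\eps t^{4/q}$. Take $t=|h/u|$, multiply by $|g^{(n)}uh^{-\beta}|^2\delta^{2n-1}$ and integrate.
\end{proof}

Given an arc $J$ with midpoint $\xi$ and length $\ell=m(J)$, put
\[
h_J(z)=\ell^{1/4}\big(1-(1-\ell)\overline\xi z\big)^{-3/4}.
\]
Then $\|h_J\|_2^2\lesssim\ell^{1/2}\int_0^\pi(\ell+\theta)^{-3/2}\,d\theta\lesssim1$, and $|h_J|^2\gtrsim1/\ell$ on $S(J)$. Moreover $h_J$ is the power $3/4$ of a function with positive real part, so Lemma \ref{order}(b) applies to $\psi=h_J$. Suppose that $g\in BMOA$ vanishes to order $n$. Apply Lemma \ref{test} with $q=p$ and $h=h_J$, and note that $E_n(g;u)\lesssim\|g\|_*^2$ by Lemma \ref{order}(a) and \eqref{carleson}. We obtain
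\begin{equation}\label{box}
\mu_g(J)\lesssim E_1(g;h_J)\lesssim E_n(g;h_J)\lesssim\eps\|g\|_*^2+C_\eps\max_{0\le j<n}\|T_gh_J^{2/p+ij}\|_p^2 .
\end{equation}
The test functions here have $H^p$ norm $\lesssim1$. Taking the supremum over $J$ and then $\eps$ small, we get $\|g\|_*\lesssim\|T_g\|$.

It remains to remove the two assumptions on $g$. For operators from $H^p$ to $H^q$, with any $0<p,q<\infty$, we have
\begin{equation}\label{maxp}
\|T_{g_r}\|\le\|T_g\|,\qquad0<r<1 .
\end{equation}
Indeed, fix $f\in H^p$ and $\rho<1$. The function $w\mapsto\int_\TT|T_{g_w}f(\rho\zeta)|^q\,dm(\zeta)$ is subharmonic for $|w|<1/\rho$, since $T_{g_w}f(\rho\zeta)$ is analytic in $w$. For $|w|=1$ it is at most $\|T_g\|^q\|f\|_p^q$, because $T_{g_w}f=(T_gf_{\overline w})_w$ by \eqref{dilate}. The maximum principle gives \eqref{maxp}.

Now let $T_g$ be bounded on $H^p$. By \eqref{upper} we may subtract a polynomial from $g$ and assume that $g$ vanishes to order $n$. Each $g_r$ lies in $BMOA$, so $\|g_r\|_*\lesssim\|T_{g_r}\|\le\|T_g\|$. Fatou's lemma shows that $g\in BMOA$. This proves the boundedness part of Theorem \ref{main}. \qed

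\subsection*{Proof of Theorem \ref{up}}
Suppose that $T_g$ is bounded. For $\lambda\in\DD$ the function
\[
f(z)=\Big(\frac{z-\lambda}{1-\overline\lambda z}\Big)^k\frac{(1-|\lambda|^2)^{1/p}}{(1-\overline\lambda z)^{2/p}}
\]
has $\|f\|_p=1$ and a zero of order $k$ at $\lambda$. Hence $(T_gf)^{(n)}(\lambda)=a_kf^{(k)}(\lambda)g^{(n-k)}(\lambda)$, where $|f^{(k)}(\lambda)|\eqsim\delta(\lambda)^{-k-1/p}$. The usual growth estimate $|F^{(n)}|\lesssim\|F\|_q\,\delta^{-n-1/q}$, applied to $F=T_gf$, gives \eqref{lip}. If $\alpha>n-k$, then \eqref{lip} and the maximum principle give $g^{(n-k)}=0$, so $T_g=0$.

Conversely, let $\alpha\le n-k$ and let the supremum in \eqref{lip} be at most $1$. By Cauchy's estimate, $|g^{(n-j)}|\lesssim\delta^{\alpha-n+j}$ for $0\le j\le k$. If $\|f\|_p=1$ and $h$ is a majorant of $f\in H^p$, then Proposition \ref{green}(a) gives $|(T_gf)^{(n)}|\lesssim|h|^{2/p}\delta^{\alpha-n}$. By \eqref{adm} and $\|h\|_2\lesssim1$ we have $|h(tz)|^2\lesssim\min(|h(z)|^2,(1-t)^{-1})$. Insert these bounds in Taylor's formula
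\begin{equation}\label{taylor}
T_gf(z)=\frac{z^n}{(n-1)!}\int_0^1(1-t)^{n-1}(T_gf)^{(n)}(tz)\,dt
\end{equation}
and use $\delta(tz)\ge1-t$. Since $0<\alpha<1/p$,
\[
|T_gf(z)|\lesssim\int_0^\infty x^{\alpha-1}\min(|h(z)|^2,1/x)^{1/p}\,dx\eqsim|h(z)|^{2/p-2\alpha}=|h(z)|^{2/q}.
\]
Thus $\|T_gf\|_q\lesssim1$. \qed

\subsection*{Proof of Theorem \ref{down}}
For sufficiency we may again take $f$ and $g$ analytic across $\TT$, with $\|f\|_p=\|g\|_s=1$. Let $F=\eta T_gf$ with $\eta>0$, and let $h$ be a majorant of $f\in H^p$, $g\in H^s$ and $F\in H^q$. Applying Proposition \ref{green}(a) first to $f$ and then to $g$, we get
\[
E_n(F;h^{1-2/q})\lesssim\eta^2\sum_{k=1}^nE_k(g;h^{1-2/s})\lesssim\eta^2\|h\|_2^2 .
\]
Part (b) gives $\|F\|_q^q\lesssim(\eps+C_\eps\eta^2)(1+\|F\|_q^q)$. So $\|F\|_q\le1$ for a fixed small $\eta$, and $\|T_gf\|_q\lesssim1$.

For necessity, subtract a polynomial and use \eqref{maxp} as before. It then suffices to prove $\|T_g\|\gtrsim1$ when $g$ vanishes to order $n$ and $\|g\|_s=1$. Let $h$ be a majorant of $g\in H^s$, and take $u$ from Lemma \ref{test}, where now $\beta=2/s$. The function $b=gh^{-\beta}$ satisfies $|b|\le1$ and
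\[
g'h^{-\beta}=b'+\beta b\,(\log h)' .
\]
Both $b$ and $\log h$ have imaginary part bounded by $\pi/2$. The classical inequality $\|\varphi\|_*\lesssim\sup_\DD|\Img\varphi|$ (see \cite[Chapter VI]{Gar}), Lemma \ref{order}(a) and \eqref{carleson} therefore give
\[
E_n(g;uh^{-\beta})\lesssim E_1(b;u)+E_1(\log h;u)\lesssim1 .
\]
On the other hand, Proposition \ref{green}(b) with exponent $s$ gives $E_n(g;h^{1-\beta})\gtrsim1$. Lemma \ref{test} now reads $1\lesssim\eps+C_\eps\|T_g\|^2$, and we take $\eps$ small. \qed

\subsection{Compactness}

We complete the proof of Theorem \ref{main}. The operator $T_g$ is continuous for locally uniform convergence. So, by Montel's theorem, it is compact on $H^p$ if and only if $\|T_gf_\nu\|_p\to0$ for every bounded sequence $(f_\nu)$ in $H^p$ that tends to $0$ locally uniformly.

Let $g\in VMOA$. By \eqref{upper} and polynomial approximation, it is enough to treat a polynomial $g$, and we let the constants depend on it. If $0<\|f\|_p\le1$ and $h$ is a majorant of $f\in H^p$, then $\delta^{n-1}|(T_gf)^{(n)}|\lesssim|h|^{2/p}$ by Proposition \ref{green}(a). By \eqref{adm}, the integrand in Taylor's formula \eqref{taylor} is thus $\lesssim|h(z)|^{2/p}$. Splitting the integral at $t=\rho$ gives
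\[
\|T_gf\|_p\lesssim\max_{|w|\le\rho}|(T_gf)^{(n)}(w)|+(1-\rho),\qquad0<\rho<1 .
\]
The first term tends to $0$ along any sequence as above, and $\rho$ is arbitrary. Hence $T_g$ is compact.

Conversely, let $T_g$ be compact. Then $g\in BMOA$, and by the previous paragraph we may subtract a polynomial and assume that $g$ vanishes to order $n$. The test functions in \eqref{box} are bounded in $H^p$ and tend to $0$ locally uniformly as $m(J)\to0$, since $|h_J|\le m(J)^{1/4}\delta^{-3/4}$. Therefore
\[
\limsup_{m(J)\to0}\mu_g(J)\lesssim\eps\|g\|_*^2
\]
for every $\eps>0$, and so $g\in VMOA$. \qed

\end{document}
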